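\documentclass[12pt]{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm} \parskip1pt

\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\ba{{\bf a}}
\def\bn{{\bf n}}
\def\bu{{\bf u}}
\def\bv{{\bf v}}
\def\bw{{\bf w}}
\def\bx{{\bf x}}
\def\bz{{\bf z}}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cL{{\cal L}}
\def\cS{{\cal S}}
\def\cX{{\cal X}}
\def\eps{\varepsilon}
\def\pro{\noindent {\bf Proof. }}
\def\cqfd{\hfill $\square$\vskip 3mm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{prob}{Problem}
\newtheorem*{Definition}{Definition}

\begin{document}

\title{Minkowski's theorem with coprime integers \\ for almost every slope and every target}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent ABSTRACT --
We prove that there is an absolute constant $C$ such that, for almost every real number $\xi$ and for {\it every} real number $y$, the inequality
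$$
| q\xi + p - y | \le C/q
$$
has infinitely many solutions in coprime integers $p$ and $q\ge 1$. For almost every $\xi$, this removes the logarithmic factor from a theorem of Chalk and Erd\H os and answers a question of Laurent and Nogueira. The exceptional numbers $\xi$ form a set whose Hausdorff dimension is smaller than $1$ and at least $1/2$.

\vskip 9mm

\section{Introduction and results}

Let $\xi$ be irrational. By Minkowski's inhomogeneous theorem \cite[Chapter III]{Cas}, every target $y\notin \bZ\xi+\bZ$ admits infinitely many integer points $(q,p)$ with
$$
|q|\,|q\xi+p-y| \le 1/4 . \leqno{(1)}
$$
Laurent and Nogueira \cite{LN} asked whether this remains true, with a larger constant, when $(q,p)$ is required to be {\it primitive}, that is $\gcd(p,q)=1$. They obtained the bound $c|q|^{1/2}$ in place of $1/4$, which Haynes \cite{Hay} lowered to $\exp(c\sqrt{\log |q|})$. The best published bound valid for every target is in fact older. Chalk and Erd\H os \cite{CE} found in 1959 infinitely many primitive solutions of
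$$
q\,|q\xi+p-y| \le c\left({\log q\over \log\log q}\right)^2, \qquad q>0. \leqno{(2)}
$$
Jitomirskaya and Liu \cite{JL} then showed that no constant can replace the right hand side of (2) for all pairs $(\xi,y)$. Moshchevitin \cite{Mos} constructed pairs for which the left hand side is $\gg \sqrt{\log q}/\log\log q$ at all large primitive points.

The order of magnitude (1) has been reached by metrical methods, either by discarding a null set of targets (see \cite[Theorems 2 and 3]{LN}, \cite{JL}, and \cite{Wa} in higher dimension), or by fixing the target in advance and discarding a null set which depends on it (see \cite{AR}). To our knowledge, it was not known whether there is even one $\xi$ for which a constant suffices for all targets, as it does in Minkowski's theorem. We prove that almost every $\xi$ has this property.

\begin{thm}
There exist an absolute constant $C$ and a set $\cX\subset\bR$ of Hausdorff dimension smaller than $1$ with the following property. For every $\xi\notin\cX$ and every real number $y$, there are infinitely many primitive points $(q,p)$ such that
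$$
q\ge 1\quad{\rm and}\quad 0\le q\xi+p-y\le {C\over q}. \leqno{(3)}
$$
More precisely, let $\xi\notin \cX$ and $Y>0$. If $Q$ is large enough in terms of $\xi$ and $Y$, then for every $y\in[-Y,Y]$ at least $10^{-4}\log Q$ of these points satisfy $q\le Q$.
\end{thm}

The function $C/q$ is optimal up to the value of $C$. Indeed, by a theorem of Khintchine \cite[Chapter V]{Cas}, every $\xi$ admits a target $y$ for which $q|q\xi+p-y|$ is bounded away from zero on all integer points with $q\ge1$. Since $\dim\cX<1$, Theorem 1 also applies to a set of badly approximable numbers of full dimension.

In Section 2 of \cite{LN}, the question is related to the approximation of a line by an orbit of $SL(2,\bZ)$. A primitive point $(q,p)$ is the first row of a matrix $\gamma\in SL(2,\bZ)$ whose largest entry in absolute value is $|\gamma|=\max(|q|,|p|)$. Applying Theorem 1 to the pair $(x_1/x_2,\,y/x_2)$, we thus obtain the

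\begin{cor}
Let $\bx=(x_1,x_2)^{\top}$ satisfy $x_2\ne0$ and $x_1/x_2\notin\cX$. For every real number $y$, there are infinitely many $\gamma\in SL(2,\bZ)$ such that the distance from $\gamma\bx$ to the line $\{y\}\times\bR$ is at most $2C\max(|x_1|,|x_2|)/|\gamma|$.
\end{cor}

The exceptional set cannot be taken much smaller.

\begin{thm}
Let $\xi$ be an irrational number whose partial quotients tend to infinity. There exists $y$ such that $|q|\,|q\xi+p-y|$ tends to infinity as $|q|\to\infty$ along primitive points. Hence, whatever the value of $C$, the set $\cX$ in Theorem 1 has Hausdorff dimension at least $1/2$.
\end{thm}

Theorem 2 is a complement, proved in Section 4. Like the constructions of \cite{JL} and \cite{Mos}, it rests on the blocks of non-primitive points that Erd\H os \cite{Er} obtained from the Chinese remainder theorem. Our version needs no congruence condition and no rate of growth on the partial quotients.

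Let us describe the proof of Theorem 1, which is elementary and occupies Sections 2 and 3. As long as $q\ll 2^t$, the inequality (3) only sees $\xi$ to precision $4^{-t}$ and $y$ to precision $2^{-t}$. This divides the unit square into $8^t$ cells. To treat all targets at once, we have to show that the counterexamples occupy far fewer than $4^t$ cells. Small primes cannot account for all the non-primitive points in a large box, so that a counterexample produces, at most scales, points whose coordinates share a large prime factor. Two such points essentially determine $(\xi,y)$. Counting pairs of points leads to the bound $4^t$, which just fails. This count can be sharp only when many thin tubes are almost filled with non-primitive points. We rule this out in Section 2, using the fact that the lattices $\ell\bZ^2$ are dilates of one another.

The constant $C$ is effective but very large, and the method does not decide whether a given badly approximable number lies in $\cX$. We leave open the following

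\begin{prob}
Let $\cX^*$ be the set of numbers $\xi$ for which the conclusion of Theorem 2 holds for some $y$. Is the dimension of $\cX^*$ equal to $1/2$? Can $\cX^*$ contain a badly approximable number?
\end{prob}

\section{Tubes containing many non-primitive points}

From now on $\bR^2$ carries the supremum norm, squares have sides parallel to the axes, and $\#$ denotes cardinality. Implied constants are absolute unless otherwise stated. The {\it minimum} of a lattice is the norm of its shortest non-zero vector. We shall use three standard facts.

\begin{itemize}
\item[(F1)] A square of side $b$ contains at most $(1+b/a)^2$ points whose mutual distances are at least $a$.

\item[(F2)] A lattice $\Lambda$ of covolume $1$ and minimum $\lambda$ has a basis made of vectors of norm at most $1/\lambda$. The coordinates of a vector $\bz$ in this basis are at most $2|\bz|/\lambda$ in absolute value. For any integer $\ell\ge1$, a translate of $\ell\Lambda$ has $b^2/\ell^2+O(b/\lambda+1/\lambda^2)$ points in a square of side $b$.

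\item[(F3)] If a convex set of area $A$ contains more than $2A+2$ points of $\bZ^2$, these points are collinear. (Otherwise, triangulate their convex hull.)
\end{itemize}

Let $D\ge2$ and $E\ge1$ be real numbers, let $\Lambda$ be a lattice of covolume $1$ and minimum at least $1/E$, and let $\ba\in\bR^2$. Suppose that each point $\bz$ of a set $\cS\subset\ba+\Lambda$ carries one integer {\it label} $\ell(\bz)$ such that
$$
D^2\le \ell(\bz)\le ED^2\quad{\rm and}\quad \bz\in\ba+\ell(\bz)\Lambda .
$$
For $\theta,\beta\in[-1,1]$, put $f_\theta(X,Y)=Y+\theta X$ and consider the tube
$$
T(\theta,\beta)=\big\{(X,Y)\in\bR^2\,;\ |X|\le 3D^3,\ \ |f_\theta(X,Y)-\beta|\le 5/D\big\}.
$$

\begin{Definition}
A slope $\theta\in[-1,1]$ is rich if, for some $\beta\in[-1,1]$,

{\rm (a)} at least $D^{31/16}$ different labels occur in $\cS\cap T(\theta,\beta)$, and

{\rm (b)} no line contains more than $ED$ points of $(\ba+\Lambda)\cap T(\theta,\beta)$.
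\end{Definition}

\begin{prop}
A set of rich slopes whose mutual distances are at least $D^{-2}$ has $\ll E^6D^{31/16}$ elements.
\end{prop}

The trivial bound is $O(D^2)$, and any saving of a power of $D$ would be enough for our purpose.

\medskip
\pro
We may assume that $D$ is large. Let $\Theta$ be the given set of slopes. For each $\theta\in\Theta$, fix a number $\beta_\theta$ as in the definition, and let $\cL_\theta$ be the set of labels occurring in $T(\theta,\beta_\theta)$. For $\ell\in\cL_\theta$, choose a point $\bz_\theta(\ell)$ with label $\ell$ in that tube. Put $\bv_\theta(\ell)=\bz_\theta(\ell)/\ell$, and let $x_\theta(\ell)$ be the first coordinate of this vector. Then
$$
\bv_\theta(\ell)\in{\ba\over\ell}+\Lambda,\qquad |x_\theta(\ell)|\le 3D,\qquad |f_\theta(\bv_\theta(\ell))|\le {4\over D^2}. \leqno{(4)}
$$
We say that $\theta$ is {\it spread} if each closed interval of length $2$ contains $x_\theta(\ell)$ for at most $D^{7/4}$ labels $\ell\in\cL_\theta$, and {\it concentrated} otherwise.

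\medskip\noindent{\it Spread slopes.}
Let $\theta$ be spread and let $n=\#\cL_\theta\ge D^{31/16}$. Cut $[-3D,3D]$ into $N=\lfloor D^{3/16}/2\rfloor$ intervals of equal length. By the Cauchy--Schwarz inequality, $x_\theta(\ell)$ and $x_\theta(\ell')$ fall in the same interval for at least $n^2/N\ge 2nD^{7/4}$ ordered pairs $(\ell,\ell')$. At most $nD^{7/4}$ pairs satisfy $|x_\theta(\ell)-x_\theta(\ell')|\le1$. Hence at least $nD^{7/4}\ge D^{59/16}$ pairs satisfy
$$
1<|x_\theta(\ell)-x_\theta(\ell')|\le 24D^{13/16}. \leqno{(5)}
$$

Conversely, fix one of the at most $E^2D^4$ possible pairs $(\ell,\ell')$. If (5) holds, the vector $\bv=\bv_\theta(\ell)-\bv_\theta(\ell')$ has norm $\ll D^{13/16}$ by (4), and it lies in a translate of $\Lambda$ which does not depend on $\theta$. By (F1), there are $\ll E^2D^{13/8}$ possibilities for $\bv$. Each of them arises from $O(1)$ slopes of $\Theta$, because $|f_\theta(\bv)|\le 8D^{-2}$ and the first coordinate of $\bv$ exceeds $1$ in absolute value. The number of spread slopes is therefore
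$$
\ll E^2D^4\cdot E^2D^{13/8}\cdot D^{-59/16}=E^4D^{31/16}.
$$

\noindent{\it Concentrated slopes.}
For each concentrated $\theta$, choose a set $\cL'_\theta\subset\cL_\theta$ of $m=\lceil D^{7/4}\rceil$ labels for which the numbers $x_\theta(\ell)$ lie in one interval of length $2$. By (4), the vectors $\bv_\theta(\ell)$, $\ell\in\cL'_\theta$, lie in a square of side $O(1)$. We claim that distinct concentrated slopes satisfy
$$
\#(\cL'_\theta\cap\cL'_{\theta'})\ll {E^4D\over|\theta-\theta'|}. \leqno{(6)}
$$

For $\ell$ in this intersection, $\bn=\bv_{\theta'}(\ell)-\bv_\theta(\ell)$ belongs to $\Lambda$ and to a fixed square of side $O(1)$. It thus takes $\ll E^2$ values. Fix $\bn$, and consider only the corresponding labels $\ell$. Since $\bz_{\theta'}(\ell)=\bz_\theta(\ell)+\ell\bn$, the point $\bz=\bz_\theta(\ell)$ satisfies
$$
|f_\theta(\bz)-\beta_\theta|\le 5/D,\qquad |f_{\theta'}(\bz)+\ell f_{\theta'}(\bn)-\beta_{\theta'}|\le 5/D .
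$$
Solving this system, we find vectors $\bu,\bu'$, independent of $\ell$, such that
$$
\bz_\theta(\ell)=\ell\bu+\bu'+O\big(D^{-1}|\theta-\theta'|^{-1}\big).
$$
Let $k_1(\ell),k_2(\ell)$ be the integer coordinates of $\bz_\theta(\ell)-\ba$ in the basis given by (F2). For $j=1,2$, the points $(\ell,k_j(\ell))$ lie in a parallelogram of area at most $A$, where $A\ll E^2D/|\theta-\theta'|$. If there are more than $2A+2$ labels $\ell$, then (F3) shows that $k_1$ and $k_2$ are affine functions of $\ell$. The points $\bz_\theta(\ell)$ are then collinear. They are distinct, since their labels are, and so (b) bounds their number by $ED$. In both cases there are $\ll E^2D/|\theta-\theta'|$ labels. Summing over $\bn$ proves (6).

All the sets $\cL'_\theta$ lie in a set of at most $U=ED^2$ integers, and $m^2/U\ge D^{3/2}/E$. By (6), there is an absolute constant $c$ such that $\#(\cL'_\theta\cap\cL'_{\theta'})\le m^2/(2U)$ whenever $|\theta-\theta'|\ge cE^5D^{-1/2}$. Take a maximal family of concentrated slopes separated by this distance, and let $M$ be its cardinality. As in the Johnson bound of coding theory, the Cauchy--Schwarz inequality gives
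$$
(Mm)^2\le U\Big(Mm+M^2{m^2\over 2U}\Big),\quad{\rm whence}\quad M\le {2U\over m}\le 2ED^{1/4}.
$$
By maximality, $M$ intervals of length $2cE^5D^{-1/2}$ cover all the concentrated slopes. There are therefore $\ll E^6D^{7/4}$ of them. \cqfd

\section{Proof of Theorem 1}

For $\xi\in\bR$ and an integer $t\ge0$, which we call a {\it time}, consider the lattice
$$
\Lambda_t(\xi)=\big\{\big(2^{-t}q,\ 2^t(q\xi+p)\big)\,;\ (q,p)\in\bZ^2\big\}.
$$
It has covolume $1$, and we denote its minimum by $\lambda_t(\xi)$. Put $\delta=10^{-4}$. The argument involves parameters $\eps,\rho,n,h_0,K$, which will be chosen in this order and are all absolute constants.

\subsection{Discarding large partial quotients}

Given $\eps\in(0,1/10)$ and $\rho\in(0,1)$, we say that a time $t\ge1$ is {\it tame} for $\xi$ if
$$
\lambda_s(\xi)\ge\rho\,2^{-\eps(t-s)}\quad\hbox{for all integers } 0\le s\le t. \leqno{(7)}
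$$
The first lemma is a large deviation estimate of a familiar kind; compare with \cite{KKLM}. We refer to \cite{Kh} for the facts on continued fractions used in its proof.

\begin{lem}
For every $\eps\in(0,1/10)$, there exist $\rho\in(0,1)$ and a set $\cX_0\supset\bQ$ of Hausdorff dimension smaller than $1$ with the following property. If $\xi\notin\cX_0$ and $L$ is large enough in terms of $\xi$, then at most $\delta L$ of the times $1,\dots,L$ are not tame for $\xi$.
\end{lem}

\pro
By periodicity, it is enough to consider irrational numbers $\xi\in(0,1)$. Let $a_k$ be the partial quotients of $\xi$ and $p_k/q_k$ its convergents. Take $\rho\le1/4$ and put $B=\rho^{-2}-2$. Let $W_r$ be the product of those of $a_1,\dots,a_r$ which exceed $B$.

Suppose that $t\le L$ is not tame, and let $s$ violate (7). A shortest vector of $\Lambda_s(\xi)$ comes from a primitive point with $q\ge1$ and $q|q\xi+p|<\rho^2<1/2$. By Legendre's theorem, $(q,p)=(q_k,-p_k)$ for some $k$. Writing $A=a_{k+1}+2$, we have $q_k|q_k\xi-p_k|>1/A$. It follows that
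$$
1/A<\rho^2\,4^{-\eps(t-s)}\quad{\rm and}\quad q_k<2^s<Aq_k .
$$
Thus $a_{k+1}>B$ and $q_k<2^L$, and $t$ lies in an interval of length $(1+{1\over2\eps})\log_2A$ determined by $k$. This interval contains at most $3\eps^{-1}\log_2a_{k+1}$ integers. If $r$ is the least index with $q_r\ge2^L$, at most $3\eps^{-1}\log_2W_r$ times $t\le L$ are therefore not tame.

If this number exceeds $\delta L$, then $W_r>2^{\eps\delta L/3}>q_{r-1}^{\eps\delta/3}$. Since $q_r\le 2BW_rq_{r-1}$, we obtain $W_r\ge q_r^{\sigma}$ with $\sigma=\eps\delta/5$, provided that $L$ is large. It remains to bound the dimension of the set of $\xi$ for which $W_r\ge q_r^\sigma$ infinitely often.

The interval $I$ determined by $a_1,\dots,a_r$ has length $|I|\ge 1/(2q_r^2)$, and $q_r\ge2^{(r-1)/2}$. When $W_r\ge q_r^\sigma$, this gives
$$
|I|^{1-\sigma/8}\le 2|I|\,q_r^{\sigma/4}\le 2|I|\,W_r^{1/2}\,2^{-\sigma(r-1)/8}.
$$
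The subinterval of $I$ on which $a_{r+1}=a$ has length at most $2|I|/a^2$. By induction on $r$, the sum of $|I|W_r^{1/2}$ over all the intervals of order $r$ is at most $(1+\sum_{a>B}2a^{-3/2})^r$. We choose $\rho$ so small that $1+\sum_{a>B}2a^{-3/2}<2^{\sigma/8}$. The sum of $|I|^{1-\sigma/8}$, over all $r$ and all $I$ with $W_r\ge q_r^\sigma$, then converges. Hence the dimension is at most $1-\sigma/8$. \cqfd

\subsection{Counting cells}

A {\it $\xi$-interval of level $t$} is an interval $[a4^{-t},(a+1)4^{-t})$ with $a\in\bZ$. A {\it $y$-interval of level $t$} is an interval $[b2^{-t},(b+1)2^{-t})$ with $b\in\bZ$. Their product is a {\it cell of level $t$}. Each cell is the union of $8$ cells of the next level.

Throughout this subsection we fix a sequence $\bw=(w_\tau)_{\tau\ge1}$ of integers. No estimate will depend on it. A {\it hit} at time $\tau$ for the pair $\omega=(\xi,y)$ is a point $(q,p)\in\bZ^2$ such that
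$$
2\le 2^{-\tau}q<3\quad{\rm and}\quad w_\tau\le 2^\tau(q\xi+p-y)<w_\tau+1. \leqno{(8)}
$$
We say that an integer {\it divides} $(q,p)$ when it divides both coordinates.

\begin{Definition}
A time $t\ge1$ is good for $\omega=(\xi,y)$ if it is tame for $\xi$ and if there are integers $h,\tau_1,\tau_2$, with
$$
h_0\le h\le t/3\quad{\it and}\quad t-\eps h\le\tau_1<\tau_2\le t,
$$
such that at each of the times $\tau_1,\tau_2$ there is a hit for $\omega$ divisible by some integer of the interval $[4^h,\,4^h2^{\eps h}]$. Otherwise $t$ is bad.
\end{Definition}

The next lemma is the main step.

\begin{lem}
There is an absolute constant $\eps\in(0,1/10)$ with the following property. Let $\rho\in(0,1)$, and let $h_0$ be large enough in terms of $\rho$. Then there are families $\cF_{t,u}$ of cells of level $t$, defined for $2h_0\le u\le t$, such that

{\rm (i)} each cell of level $t-u$ contains at most $2^{(2-1/50)u}$ members of $\cF_{t,u}$;

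{\rm (ii)} if $t$ is good for $\omega$, then the cell of level $t$ containing $\omega$ belongs to $\cF_{t,u}$ for some $u$.
\end{lem}

\pro
Fix $t,h,\tau_1,\tau_2$, and let $\Omega$ be the set of pairs $\omega$ for which $t$ is good with these values of $h,\tau_1,\tau_2$. Put
$$
D=2^h,\qquad E=D^{4\eps},\qquad s_j=t-jh\quad(j=1,2,3),\qquad b_i=w_{\tau_i}2^{-\tau_i}\quad (i=1,2).
$$
If $h_0$ is large in terms of $\eps$ and $\rho$, then $E\ge h^2\ge 2$ and, by (7),
$$
\lambda_{s_j}(\xi)\ge 11/E\quad\hbox{for } (\xi,y)\in\Omega,\ \ j=1,2,3. \leqno{(9)}
$$
We write $A\lessapprox A'$ when $A\le E^cA'$ for an absolute constant $c$, independent of $\eps$ and $\rho$. In particular $8^{t-\tau_1}\lessapprox1$.

Let $\cS$ be the set of points of $\bZ^2$ divisible by some integer of $[D^2,ED^2]$, and label each of them by the least such integer. For $R\subset\bR^2$, let $S_i(R)$ be the set of points of $\cS$ which are hits at time $\tau_i$ for at least one $\omega\in R\cap\Omega$.

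\medskip\noindent{\it Step 1. Counting hits.}
Let $R$ be contained in $I\times J$, where $I$ is a $\xi$-interval of level $s_2$ and $J$ is a $y$-interval of level $s_3$. We claim that
$$
\hbox{each label occurs $\lessapprox1$ times in $S_i(R)$, and so }\ \#S_i(R)\lessapprox D^2. \leqno{(10)}
$$
We may assume that $R\cap\Omega$ contains a pair $(\xi,y)$. Every $(q,p)\in S_i(R)$ satisfies $0<q<3D^22^{s_2}$ and
$$
|q\xi+p-y-b_i|\le 3\cdot2^t4^{-s_2}+2^{-s_3}+2^{-\tau_i}\le 5D^2\,2^{-s_2}.
$$
The corresponding points of $\Lambda_{s_2}(\xi)$ thus lie in a square of side $10D^2$. By (9), those with a given label have mutual distances at least $D^2/E$. Now (F1) gives (10).

\medskip\noindent{\it Step 2. Two hits determine the cell.}
Suppose that $(q,p)$ and $(q',p')$ are hits for $(\xi,y)$ at times $\tau_1$ and $\tau_2$ respectively. Then (8) gives $q'-q\ge2^{\tau_1}$ and
$$
|(q'-q)\xi+p'-p-b_2+b_1|<2^{-\tau_1}.
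$$
The two points therefore confine $\xi$ to an interval of length $2\cdot4^{-\tau_1}$, and then $y$ to an interval of length $7\cdot2^{-\tau_1}$. They are compatible with $O(1)$ cells of level $\tau_1$, hence with $\lessapprox1$ cells of level $t$. Consequently, for any set $R$,
$$
\#\{\hbox{cells of level $t$ meeting } R\cap\Omega\}\lessapprox \#S_1(R)\cdot\#S_2(R). \leqno{(11)}
$$

\noindent{\it Step 3. Light strips.}
We call {\it strip} the product of a $\xi$-interval of level $s_1$ by a $y$-interval of level $s_2$. A strip $R$ is {\it heavy} if at least $D^{31/16}$ different labels occur in $S_2(R)$, and {\it light} otherwise. By (10), a light strip satisfies $\#S_2(R)\lessapprox D^{31/16}$.

Fix a cell of level $s_2$. The pairs $(\xi,y)$ of this cell for which a given point is a hit at time $\tau_1$ have their coordinate $\xi$ in an interval of length
$$
{2^{-s_2}+2^{-\tau_1}\over 2^{\tau_1+1}}\le 2^{-s_2-\tau_1}\lessapprox 4^{-s_1},
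$$
since $s_2+t=2s_1$. Each point thus belongs to $S_1(R)$ for $\lessapprox1$ strips $R$ of the cell. By (10) applied to the whole cell, the sum of $\#S_1(R)$ over these strips is $\lessapprox D^2$. Summing (11), we find that the light strips of a cell of level $s_2$ contain
$$
\lessapprox D^{4-1/16} \leqno{(12)}
$$
cells of level $t$ meeting $\Omega$.

\medskip\noindent{\it Step 4. Heavy strips.}
Fix a cell $I_0\times J_0$ of level $s_3$ which contains a pair $(\xi_0,y_0)\in\Omega$. The affine map
$$
(q,p)\longmapsto (X,Y)=\big(2^{-s_3}q,\ 2^{s_3}(q\xi_0+p-y_0-b_2)\big)
$$
sends $\ell\bZ^2$ onto $\ba+\ell\Lambda$ for every $\ell$, where $\Lambda=\Lambda_{s_3}(\xi_0)$ and $\ba$ is the image of the origin. We transport $\cS$ and its labels by this map. By (9), we are in the setting of Section 2.

Let $R\subset I_0\times J_0$ be a heavy strip, and pick $(\xi,y)\in R\cap\Omega$. The numbers $\theta=4^{s_3}(\xi-\xi_0)$ and $\beta=2^{s_3}(y-y_0)$ lie in $[-1,1]$, and
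$$
f_\theta(X,Y)-\beta=2^{s_3}(q\xi+p-y-b_2).
$$
We check that $\theta$ is rich. A point of $S_2(R)$ satisfies $0<X<3D^3$ and
$$
|q\xi+p-y-b_2|\le 3\cdot2^t4^{-s_1}+2^{-s_2}+2^{-\tau_2}\le 5\cdot2^{-s_2}.
$$
Its image therefore lies in $T(\theta,\beta)$, which gives condition (a). Next, the linear map $(X,Y)\mapsto(D^{-2}X,\,D^2f_\theta(X,Y))$ sends $\ba+\Lambda$ onto a translate of $\Lambda_{s_1}(\xi)$, and sends $T(\theta,\beta)$ into a square of side $10D$. By (9), a line contains at most $1+10DE/11\le ED$ points of that translate inside the square. This is condition (b).

A $\xi$-interval of level $s_2$ corresponds to an interval of slopes of length $D^{-2}$. Applying the proposition separately to the intervals of even and of odd rank, we see that $I\times J_0$ contains a heavy strip for only $\lessapprox D^{31/16}$ of the $\xi$-intervals $I\subset I_0$ of level $s_2$. By (10) and (11), each set $I\times J_0$ contains $\lessapprox D^4$ cells of level $t$ meeting $\Omega$. The heavy strips of a cell of level $s_3$ thus contain
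$$
\lessapprox D^{6-1/16} \leqno{(13)}
$$
cells of level $t$ meeting $\Omega$.

\medskip\noindent{\it Step 5. The families.}
For all admissible $h,\tau_1,\tau_2$, we put the cells of level $t$ meeting $\Omega$ into $\cF_{t,2h}$ when they lie in a light strip, and into $\cF_{t,3h}$ when they lie in a heavy strip. Then (ii) holds. A given $u$ arises from at most two values of $h$, and each of them from at most $h^2\le E$ pairs $(\tau_1,\tau_2)$. Moreover $E\le2^{2\eps u}$. By (12) and (13), a cell of level $t-u$ contains at most $2^{(2-1/48+c\eps)u}$ members of $\cF_{t,u}$, where $c$ is absolute. Choosing $\eps$ with $c\eps\le 1/48-1/50$, we obtain (i). \cqfd

We now fix $\eps$ as in Lemma 2, and then $\rho$ and $\cX_0$ as in Lemma 1.

\begin{lem}
Let $h_0$ be large enough, let $L\ge1$ be an integer and let $b\ge0$. In each cell of level $0$, at most $8^b\,2^{(2-1/100)L}$ cells of level $L$ contain a pair $\omega$ for which at most $b$ of the times $1,\dots,L$ are bad.
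\end{lem}

\pro
For a cell $R$ of level $t$, let $b(R)$ be the minimum over $\omega\in R$ of the number of bad times among $1,\dots,t$. Let $Z_t$ be the sum of $8^{-b(R)}$ over the cells of level $t$ contained in the given cell of level $0$. Thus $Z_0=1$.

Let $t\ge1$, and let $\omega\in R$ achieve the minimum $b(R)$. If $t$ is bad for $\omega$, then $b(R)\ge1+b(R')$, where $R'\supset R$ is the cell of level $t-1$. If $t$ is good for $\omega$, then $R\in\cF_{t,u}$ for some $u$, and $b(R)\ge b(R'')$, where $R''\supset R$ is the cell of level $t-u$. Since $R'$ contains $8$ cells of level $t$, Lemma 2 yields
$$
Z_t\le Z_{t-1}+\sum_{2h_0\le u\le t}2^{(2-1/50)u}Z_{t-u}.
$$
When $h_0$ is large, $2^{-(2-1/100)}+\sum_{u\ge2h_0}2^{-u/100}\le1$. By induction $Z_t\le2^{(2-1/100)t}$, and the lemma follows. \cqfd

\subsection{Producing good times}

Let $K=4^k$ be a large power of $4$. For $\omega=(\xi,y)$ and $\tau\ge1$, consider the box
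$$
B_\tau(\omega)=\big\{(q,p)\in\bZ^2\,;\ 2\le2^{-\tau}q<3,\ \ 0\le2^\tau(q\xi+p-y)<K\big\}.
$$
We call $\tau$ {\it successful} for $\omega$ if $B_\tau(\omega)$ contains a primitive point. For positive integers $Y$ and $L$, let $\cE(Y,L)$ be the set of pairs $\omega\in[-Y,Y)^2$ such that, among the times $1,\dots,L$, at most $\delta L$ are not tame and at most $\delta L$ are successful.

We show that most times are good for such a pair when the sequence $\bw$ is chosen at random. The random choice is what allows us to take $K$ much larger than $4^{h_0}$ while Lemma 3 remains independent of $K$.

\begin{lem}
One can choose $h_0$, as large as required by Lemmas 2 and 3, and then $K$, so that the following holds. Let $L$ be large enough in terms of $Y$, and let $\omega\in\cE(Y,L)$. For at least half of the sequences $(w_1,\dots,w_L)\in\{0,\dots,K-1\}^L$, at most $16\delta L$ of the times $1,\dots,L$ are bad for $\omega$.
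\end{lem}

\pro
Fix an integer $n\ge1$ with $(1-\rho^2/8)^{n/2}\le\delta$, and take $h_0\ge10n/(\eps^2\delta)$. Let $w_1,\dots,w_L$ be independent and uniformly distributed in $\{0,\dots,K-1\}$. We call a time $\tau\le L$ {\it ordinary} if it is tame, not successful, and at least $\tau_0$. Here $\tau_0\ge k$ is a large number depending only on $Y$ and on the parameters. At most $2\delta L+\tau_0$ times are not ordinary.

\medskip\noindent{\it Large primes are frequent.}
Let $\tau$ be ordinary. In the coordinates of $\Lambda_{\tau-k}(\xi)$, the box $B_\tau(\omega)$ is the set of lattice points in a square of side $2^k$, and $\lambda_{\tau-k}(\xi)\ge\rho2^{-\eps k}$. By (F2), the number of points of $B_\tau(\omega)$ divisible by an integer $\ell\ge1$ is
$$
K/\ell^2+O\big(\rho^{-2}2^{(1+\eps)k}\big).
$$
The sum of $\ell^{-2}$ over all primes is smaller than $0.46$. If $k$ is large in terms of $\rho$ and $h_0$, at least $K/2$ points of $B_\tau(\omega)$ are therefore divisible by no prime smaller than $4^{h_0}$. These points are not primitive, so each of them is divisible by a prime $\ell\ge4^{h_0}$.

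By (F1) and (7), each value of $w_\tau$ gives at most $4/\rho^2$ hits. Hence, with probability at least $\rho^2/8$, some hit at time $\tau$ is divisible by a prime $\ell\ge4^{h_0}$. When this happens, we say that the ordinary time $\tau$ is {\it marked}, and we select one such prime $\ell_\tau$. These events are independent for distinct times.

\medskip\noindent{\it They are not too large.}
Let $\tau$ be marked and let $s=\lfloor\tau/2\rfloor$. Dividing the hit by $\ell_\tau$, we get a non-zero vector of $\Lambda_s(\xi)$ of norm at most $(6+Y+K)2^{\tau/2}/\ell_\tau$. By (7), this norm is at least $\rho2^{-\eps\tau}$. Since $\eps<1/10$, a suitable choice of $\tau_0$ ensures that
$$
\ell_\tau\le2^{2\tau/3}. \leqno{(14)}
$$

\noindent{\it They come in pairs of similar size.}
Define $h_{i+1}=h_i+\lfloor\eps h_i/2\rfloor$ for $i\ge0$. Then $h_{i+1}\ge(1+\eps/4)h_i$, so that $\sum_i1/h_i\le5/(\eps h_0)$. A marked time $\tau$ has {\it class} $i$ if $4^{h_i}\le\ell_\tau<4^{h_{i+1}}$. In that case $\ell_\tau\le4^{h_i}2^{\eps h_i}$, and $h_i\le\tau/3$ by (14). We call $\tau$ {\it isolated} if no marked time of the same class lies in $[\tau-\eps h_i/2,\tau)$.

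There are at most $1+2L/(\eps h_i)$ isolated times of class $i$, and only $O(\eps^{-1}\log L)$ classes occur. The number of isolated times is thus at most
$$
{10L\over\eps^2h_0}+O(\eps^{-1}\log L)\le{\delta L\over n}+O(\eps^{-1}\log L). \leqno{(15)}
$$
Since $n\le\eps h_0/2$, a tame time $t$ is good as soon as $(t-n,t]$ contains a marked time which is not isolated: take this time as $\tau_2$, and $h=h_i$ where $i$ is its class.

\medskip\noindent{\it Counting bad times.}
A bad time $t\le L$ is therefore of one of four kinds.
\begin{itemize}
\item It is smaller than $n$, or it is not tame. There are at most $n+\delta L$ such times.
\item More than $n/2$ times of $(t-n,t]$ are not ordinary. By double counting, this happens for at most $2(2\delta L+\tau_0)$ values $t\ge n$.
\item At least $n/2$ times of $(t-n,t]$ are ordinary, but none is marked. For each $t$, this has probability at most $\delta$.
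\item The interval $(t-n,t]$ contains an isolated time. By (15), this happens for at most $\delta L+O(n\eps^{-1}\log L)$ values of $t$.
\end{itemize}
For large $L$, the expected number of bad times is at most $8\delta L$. Markov's inequality concludes the proof. \cqfd

\subsection{Concluding the proof of Theorem 1}

Let $Y$ be a positive integer and let $L$ be large. Denote by $N_L$ the number of cells of level $L$ which meet $\cE(Y,L)$, and pick a pair of $\cE(Y,L)$ in each of them. By Lemma 4 and double counting, there is one sequence $\bw$ for which at least $N_L/2$ of these pairs have at most $16\delta L$ bad times among $1,\dots,L$. We apply Lemma 3 to this sequence and to the $4Y^2$ cells of level $0$ in $[-Y,Y)^2$. As $48\delta<1/200$, we get
$$
N_L\le 8Y^2\cdot8^{16\delta L}\cdot2^{(2-1/100)L}\le 8Y^2\cdot4^{(1-1/400)L}.
$$
The projection of $\cE(Y,L)$ on the $\xi$-axis is covered by $N_L$ intervals of length $4^{-L}$. Hence the set $\cX_Y$ of numbers which belong to this projection for infinitely many $L$ has Hausdorff dimension at most $1-1/400$. The set
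$$
\cX=\cX_0\cup\bigcup_{Y\ge1}\cX_Y
$$
therefore has dimension smaller than $1$.

Let $\xi\notin\cX$, let $Y>|\xi|$ be an integer, and let $L$ be large in terms of $\xi$ and $Y$. Then no pair $(\xi,y)$ belongs to $\cE(Y,L)$, while at most $\delta L$ of the times $1,\dots,L$ are not tame for $\xi$. For every $y\in[-Y,Y)$, more than $\delta L$ times $\tau\le L$ are thus successful. Each of them provides a primitive point with
$$
2\cdot2^\tau\le q<3\cdot2^\tau\quad{\rm and}\quad 0\le q\xi+p-y<K2^{-\tau}<3K/q,
$$
and distinct times provide distinct points. Taking $C=3K$ and $L=\lfloor\log_2(Q/3)\rfloor$, which exceeds $\log Q$ for large $Q$, we obtain Theorem 1. \cqfd

\section{Proof of Theorem 2}

Let $a_k$ be the partial quotients of $\xi$ and $p_k/q_k$ its convergents. Choose distinct primes $\ell_{ij}$ indexed by $(i,j)\in\bZ^2$, and let $M_n$ be the product of those with $|i|,|j|\le n$. Since $a_k\to\infty$, there are integers $n(k)\ge0$ tending to infinity such that $a_k\ge2(M_{n(k)}+1)$ for all $k\ge k_0$.

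We first construct $y$ and integers $N_k$, $k\ge k_0$, such that
$$
N_k+{1\over4}\le yq_k\le N_k+{3\over4} \leqno{(16)}
$$
and such that, whenever $|i|,|j|\le n(k)$, the prime $\ell_{ij}$ divides $N_k+i$ if $k$ is even and divides $N_k+j$ if $k$ is odd. By the Chinese remainder theorem, these divisibility conditions amount to one congruence on $N_k$ modulo $M_{n(k)}$. When $y$ ranges over the interval defined by (16) for the index $k-1$, the product $yq_k$ ranges over an interval of length $q_k/(2q_{k-1})\ge M_{n(k)}+1$. We can therefore choose $N_k$ in the required class so that the intervals defined by (16) are nested. We take for $y$ their common point.

Let $A\ge1$, and suppose that $|q|\,|q\xi+p-y|\le A$ with $|q|$ large. We show that $(q,p)$ is not primitive. The integers $m_r=qp_r+pq_r$ satisfy
$$
|m_r-yq_r|=\big|q_r(q\xi+p-y)-q(q_r\xi-p_r)\big|\le{Aq_r\over|q|}+{|q|\over q_{r+1}}. \leqno{(17)}
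$$
Let $k$ be defined by $q_k\le|q|/(10A)<q_{k+1}$. For $r=k$, the left hand side of (17) is at least $1/4$ by (16), while the first term on the right is at most $1/10$. This forces $q_{k+1}\le7|q|$. Then (16) and (17) give
$$
|m_r-N_r|\le17A+1\quad{\rm for}\quad r=k,\ k+1.
$$
Let $i$ and $j$ be the values of $m_r-N_r$ for the even and for the odd index $r\in\{k,k+1\}$ respectively. When $|q|$ is large, $n(k)$ and $n(k+1)$ exceed $17A+1$, so that $\ell_{ij}$ divides both $m_k$ and $m_{k+1}$. The substitution $(q,p)\mapsto(m_k,m_{k+1})$ has determinant $\pm1$. Hence $\ell_{ij}$ divides $p$ and $q$.

This proves the first assertion. The second follows from Good's theorem \cite{Go}, which states that the numbers whose partial quotients tend to infinity form a set of Hausdorff dimension $1/2$. \cqfd

\end{document}
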